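\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\proj}{\mathcal{P}}

\title{A short proof of the sharp oracle inequalities for the AIC and FPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shibata showed that Akaike's AIC and FPE select the order of an autoregression
efficiently when the data come from a Gaussian linear process. Jirak and
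K\"ostenberger extended this to nonlinear, physically dependent processes, in the
form of sharp oracle inequalities. We give a short, self-contained proof of their
inequalities. The central estimate is the concentration of the squared norm of the
score. We obtain it by resampling one block of the noise at a time and by computing
one expectation with a martingale. The argument needs only
$\sum_l l\,\delta_q^X(l)<\infty$ for the dependence coefficients, in place of
$\sum_l l^{5/2}\delta_q^X(l)<\infty$, and it gives better exponents.
\end{abstract}

\section{Introduction}

Suppose that we wish to forecast a stationary time series from $n$ observations by
fitting an autoregression. How many lags should we use? The best known answers are
Akaike's FPE \cite{Akaike69} and AIC \cite{Akaike74}. Shibata \cite{Shibata} proved
that both are asymptotically efficient, which informally means
\[
\frac{\text{excess risk at the selected order}}{\text{excess risk at the oracle order}}
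\xrightarrow[n\to\infty]{\P}1 .
\]
He worked with Gaussian processes. Later contributions such as \cite{LK,IngWei}
removed the Gaussian assumption but kept the independence of the innovations. Jirak
and K\"ostenberger \cite{JK} replaced independence by a decay condition on Wu's
physical dependence coefficients \cite{Wu}, and they obtained finite sample bounds.

Their main theorem \cite[Theorem 6]{JK} says that the excess risk is close to a
deterministic function, simultaneously for all candidate orders $k$. The difficulty
is to show that the squared norm of a normalized, $k$-dimensional score vector equals
$k\sigma^2+O(\sqrt k)$ in $L^p$. This squared norm is a quartic form in the process.
In \cite[Section 5.7]{JK}, the only proof known to us, it is expanded by means of a
Cholesky factorization of the inverse covariance matrix. The terms are then sorted by
the relative positions of their time indices and estimated in six lemmas. This
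suggests the following question.

\begin{question}
\emph{Can the oracle inequalities be proved without a case analysis of the quartic
form?}
\end{question}

We show that they can. The score has norm of order $\sqrt k$, so it may be changed by
any vector of norm $O(1)$. This freedom lets us use one approximation for the
fluctuations and a different one for the mean. For the fluctuations we give the
summands a memory of length $2k$. Resampling a block of $k$ noise variables then
changes the score by a vector that is independent of all but $O(k)$ summands, and the
Efron--Stein inequality gives the right order. For the mean we pass to a martingale,
for which $k\sigma^2$ appears because the innovations are uncorrelated. All errors are
controlled by one moment bound for bilinear forms. The same bound handles the
selection criteria. We need no Cholesky factorization, no Baxter inequality and no
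cumulants.

The tools themselves are known. The reduction to the score and the expansion of the
criterion follow Shibata \cite{Shibata}, as in \cite{JK}. Martingale projections and
finite memory approximations are also used in \cite{JK}; for quadratic forms they
were developed by Wu and Shao \cite{WuShao} and Liu and Wu \cite{LiuWu}. Shao
\cite{Shao} and Xiao and Wu \cite{XiaoWu} found a closely related phenomenon: under
stronger dependence conditions than ours, the Box--Pierce statistic with a growing
number of lags has the same limit law for uncorrelated noise as for independent
noise. Our contribution is the argument of Section~\ref{sec:key}. Apart from
elementary facts, we quote only Burkholder's inequality, Wiener's $1/f$ theorem and
the Kolmogorov--Szeg\H{o} formula.

Section~\ref{sec:main} gives the setting and the results, Section~\ref{sec:example}
illustrates the weaker dependence condition, and Section~\ref{sec:proofs} contains
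the proofs.

\section{Notation and main results}\label{sec:main}

For a vector, sequence or matrix $x$, let $|x|$ and $|x|_1$ be the $\ell^2$ and
$\ell^1$ norms of its entries. The operator norm of a matrix $A$ is $\|A\|$. For a
random variable or vector $Z$ we put $\|Z\|_r=(\E|Z|^r)^{1/r}$. By Minkowski's
inequality,
\begin{equation}\label{eq:coord}
\|Z\|_r^2\le\sum_j\|Z_j\|_r^2,\qquad r\ge2 .
\end{equation}
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the process and on
the moment order $q$ below.

\subsection{Preliminaries}

Let $(X_t)_{t\in\Z}$ be a centered stationary process with autocovariance function
$\gamma_X$ and spectral density $f_X$. Under our assumptions $f_X$ is bounded above
and away from zero (Lemma~\ref{lem:ar}), so that
\begin{equation}\label{eq:equiv}
\|x\|_R^2:=\E\Big(\sum_{j\ge1}x_jX_{t-j}\Big)^2\asymp|x|^2,\qquad x\in\ell^2 .
\end{equation}
For a given order $k$, write $Y_t=(X_{t-1},\dots,X_{t-k})^\top$ and
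$R(k)=\E\, Y_tY_t^\top$. By \eqref{eq:equiv}, $\|R(k)^{-1}\|\lesssim1$. The errors of
the best linear predictions of $X_t$ from $Y_t$ and from the whole past are
\[
e_{t,k}=X_t+a(k)^\top Y_t,\qquad e_t=X_t+\sum_{j\ge1}a_jX_{t-j}.
\]
Thus $e_{t,k}$ is orthogonal to $Y_t$, and $e_t$ is orthogonal to every $X_s$ with
$s<t$. In particular the $e_t$ are uncorrelated. Put $\sigma^2=\E e_t^2$. Viewing
$\R^k$ as a subspace of $\ell^2$, the vector $a(k)$ is the orthogonal projection of
$a=(a_j)$ onto $\R^k$ for $\|\cdot\|_R$, and
$\E e_{t,k}^2=\sigma^2+\|a(k)-a\|_R^2$.

We observe $X_1,\dots,X_n$ and fit the orders $1\le k\le K_n$. With $N=n-K_n$ and
$T=\{K_n+1,\dots,n\}$, the estimators are
\[
\hat R(k)=\frac1N\sum_{t\in T}Y_tY_t^\top,\quad
\hat a(k)=-\hat R(k)^{-1}\frac1N\sum_{t\in T}Y_tX_t,\quad
\hat\sigma_k^2=\frac1N\sum_{t\in T}\big(X_t+\hat a(k)^\top Y_t\big)^2 .
\]
If $\hat R(k)$ is singular, $\hat a(k)$ may be defined arbitrarily.

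To measure dependence, assume that $X_t=g_t(\varepsilon_t,\varepsilon_{t-1},\dots)$
with measurable $g_t$ and i.i.d.\ random elements $\varepsilon_t$. Let
$(\varepsilon_t')$ be an independent copy of $(\varepsilon_t)$. For a function $F$ of
$(\varepsilon_t)$, let $F^{(u)}$ be the result of replacing $\varepsilon_u$ by
$\varepsilon_u'$, and put $\Delta_uF=F-F^{(u)}$. As in \cite{Wu,JK}, define
\[
\delta_q^X(l)=\sup_{t\in\Z}\|\Delta_{t-l}X_t\|_q,\qquad
D_q^X(\alpha)=\|X_0\|_q+\sum_{l\ge1}l^\alpha\delta_q^X(l).
\]

\subsection{Oracle inequalities, efficiency and weak dependence}

The excess risk of the fitted predictor on an independent copy of the process is
\begin{equation}\label{eq:Q}
Q_n(k)=\|\hat a(k)-a\|_R^2=\|\hat a(k)-a(k)\|_R^2+\|a(k)-a\|_R^2 .
\end{equation}
We compare it with
\[
L_n(k)=\frac{k\sigma^2}{N}+\|a(k)-a\|_R^2 .
\]
Let $k_n^*$ be any minimizer of $L_n$ on $\{1,\dots,K_n\}$. A selected order
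$\hat k_n$ is \emph{asymptotically efficient} if $Q_n(\hat k_n)/L_n(k_n^*)\to1$ in
probability. Our first assumption is the same as in \cite{JK}.

\begin{ass}\label{ass:G}\leavevmode
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} The process is not an autoregression of finite order.
\item\label{G2} $\inf f_X>0$.
\item\label{G3} $1\le K_n<n$, $K_n\to\infty$, and
$\sup_nK_n^{2+\kappa}/n<\infty$ for some $\kappa>0$.
\end{enumerate}
\end{ass}

\begin{ass}\label{ass:I}
$\E X_t=0$ and $D_q^X(1)<\infty$ for some $q>8$. We write $p=q/4>2$.
\end{ass}

Assumption~\ref{ass:I} is implied by the condition of \cite{JK}, which is
$D_q^X(\alpha)<\infty$ with $q>8$ and $\alpha\ge5/2$. Note that $k_n^*\to\infty$.
Indeed, $L_n(k_n^*)\le L_n(K_n)\to0$, whereas $L_n(k)\ge\|a(k)-a\|_R^2>0$ for each
fixed $k$ by \ref{G1}.

\subsection{Main results}

All probabilities will be bounded in terms of
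\[
\pi_n(\eta)=\eta^{-p}(k_n^*)^{1-p/2}+\eta^{-2p}\big(K_n^2/N\big)^p .
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:G} and \ref{ass:I}, for all $n$ and $0<\eta\le1$,
\begin{equation}\label{eq:main}
\P\bigg(\max_{1\le k\le K_n}\Big|\frac{Q_n(k)}{L_n(k)}-1\Big|>\eta\bigg)
\lesssim\pi_n(\eta).
\end{equation}
In particular, each $b>0$ admits a constant $C$ such that, whenever
$0<\delta<\min\{1/2-1/p,\kappa/2\}$, the inequalities
\[
|Q_n(k)-L_n(k)|\le b\,(k_n^*)^{-\delta}L_n(k),\qquad1\le k\le K_n,
\]
hold outside an event of probability at most $C(k_n^*)^{-\gamma}$, where
$\gamma=\min\{p/2-1-\delta p,\,(\kappa-2\delta)p\}>0$.
\end{theorem}

\begin{remark}
Theorem 6 of \cite{JK} is the second assertion for
$\delta<\min\{1/4-1/(2p),\kappa/8\}$, with the exponent
$\min\{p/2-1-2\delta p,\,2\delta p\}$. In that range $\kappa-2\delta>6\delta$, so our
exponent is larger. Hence Theorem~\ref{thm:main} contains their theorem.
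\end{remark}

We turn to order selection. For a possibly random function $\rho_n$, consider
Shibata's perturbed criterion $S_n^\rho(k)=(N+2k+\rho_n(k))\hat\sigma_k^2$. We
measure the size of the perturbation by
\[
r_n=\max_{1\le k\le K_n}\max\bigg\{\frac{|\rho_n(k)|}{N},\,
\frac{|\rho_n(k)-\rho_n(k_n^*)|}{NL_n(k)}\bigg\}.
\]

\begin{theorem}[Universality]\label{thm:select}
Under Assumptions~\ref{ass:G} and \ref{ass:I}, there are $c,C>0$ such that any
minimizer $\hat k_n$ of $S_n^\rho$ on $\{1,\dots,K_n\}$ satisfies, for all $n$ and
$0<\eta\le1$,
\[
\P\bigg(\Big|\frac{Q_n(\hat k_n)}{L_n(k_n^*)}-1\Big|>\eta\bigg)
\le C\pi_n(\eta)+\P(r_n>c\eta).
\]
\end{theorem}

The choice $\eta=(k_n^*)^{-\delta}$, with $\delta$ as in Theorem~\ref{thm:main},
recovers the two universality results \cite[Theorems 8 and 9]{JK}. The first is the
case $\rho_n=0$. The hypothesis of the second says that
$\P(r_n>b(k_n^*)^{-\delta})$ decays like a power of $k_n^*$ for all $b>0$ and all
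small $\delta$.

\begin{corollary}\label{cor:aic}
Under Assumptions~\ref{ass:G} and \ref{ass:I}, let $\hat k_n\in\{1,\dots,K_n\}$
minimize the AIC $n\log\hat\sigma_k^2+2k$ or the FPE $\hat\sigma_k^2(n+k)/(n-k)$.
With $\delta$ and $\gamma$ as in Theorem~\ref{thm:main},
\[
|Q_n(\hat k_n)-L_n(k_n^*)|\le(k_n^*)^{-\delta}L_n(k_n^*)
\]
outside an event of probability at most $C(k_n^*)^{-\gamma}$. In particular, both
criteria are asymptotically efficient.
\end{corollary}

\section{Example}\label{sec:example}

Many processes satisfying Assumption~\ref{ass:I} are described in
\cite[Section 3]{JK}. To see what the weaker condition adds, let the $\varepsilon_t$
be standard normal, let $b_j=(1+j)^{-\beta}$ with $\beta>1$, and put
\[
X_t=\sum_{j\ge0}b_j\,\varepsilon_{t-j}\varepsilon_{t-j-1}.
\]
Since $\gamma_X(h)\ge b_h$ does not decay geometrically, \ref{G1} holds. The series
$B(z)=\sum_jb_jz^j$ satisfies $B(1)>0$, and
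$(1-z)B(z)=1-\sum_{j\ge1}(b_{j-1}-b_j)z^j$ vanishes on the unit circle only at $z=1$.
This gives \ref{G2}. For $l\ge1$ we have
$\Delta_{-l}X_0=(\varepsilon_{-l}-\varepsilon_{-l}')
(b_l\varepsilon_{-l-1}+b_{l-1}\varepsilon_{-l+1})$, so
$\delta_q^X(l)\asymp l^{-\beta}$. Our results therefore apply for $\beta>2$, while
$D_q^X(5/2)<\infty$ requires $\beta>7/2$.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:tools} collects the tools. Sections~\ref{sec:pfmain} and
\ref{sec:pfselect} deduce the results from the key estimate, Lemma~\ref{lem:key},
which is proved in Section~\ref{sec:key}. Assumptions~\ref{ass:G} and \ref{ass:I} are
in force throughout.

\subsection{Physical dependence and autoregression}\label{sec:tools}

Let $\F_u=\sigma(\varepsilon_j:j\le u)$, and let $F\in L^r$, $r\ge2$, be a function
of $(\varepsilon_t)$. The martingale differences
\[
\proj_uF=\E[F\mid\F_u]-\E[F\mid\F_{u-1}]=\E[\Delta_uF\mid\F_u],\qquad u\in\Z,
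\]
sum to $F-\E F$ and satisfy $\|\proj_uF\|_r\le\|\Delta_uF\|_r$. Burkholder's
inequality \cite{Burkholder} bounds $\|F-\E F\|_r$ by
$C_r\|(\sum_u(\proj_uF)^2)^{1/2}\|_r$. With \eqref{eq:coord}, this gives the familiar
$L^r$ form of the Efron--Stein inequality \cite{EfronStein},
\begin{equation}\label{eq:ES}
\|F-\E F\|_r^2\le C_r^2\sum_{u\in\Z}\|\Delta_uF\|_r^2 .
\end{equation}
Conditioning on $(\varepsilon_j)_{j\in J}$ integrates out the other coordinates.
Hence, by Jensen's inequality,
\begin{equation}\label{eq:contract}
\big\|\Delta_u\E[F\mid\varepsilon_j,\,j\in J]\big\|_r
\le\mathbf 1_{\{u\in J\}}\|\Delta_uF\|_r .
\end{equation}

Below, $U$ and $V$ are centered processes in $L^q$, adapted to $(\F_t)$ and not
necessarily stationary. We abbreviate $\delta^U=\delta_q^U$, which vanishes at
negative arguments, and put
\[
\Theta_\alpha(U)=\sum_{l\ge0}(1+l)^\alpha\delta^U(l),\qquad\Theta=\Theta_0 .
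\]
Then $\|U_t\|_q\le\sum_u\|\proj_uU_t\|_q\le\Theta(U)$, and
$\Theta_1(X)\le2D_q^X(1)<\infty$.

The next lemma is of a standard type. For independent variables, (i) and (ii) go back
to Whittle \cite{Whittle}. Versions under physical dependence can be found in
\cite{LiuWu}, \cite[Proposition 8]{XiaoWu} and \cite[Lemma C.1]{RD}.

\begin{lemma}\label{lem:moment}
Let $\Theta(U),\Theta(V)<\infty$, and let $c$ be deterministic and absolutely
summable.
\begin{enumerate}[label=(\roman*)]
\item $\big\|\sum_tc_tU_t\big\|_q\lesssim\Theta(U)\,|c|$.
\item $\big\|\sum_{s,t}c_{st}(U_sV_t-\E U_sV_t)\big\|_{2p}
\lesssim\Theta(U)\Theta(V)\,|c|$.
\item For $k\ge1$, the process
$\tilde U_t=\E[U_t\mid\varepsilon_{t-k},\dots,\varepsilon_t]$ satisfies
$\Theta(\tilde U)\le\Theta(U)$ and $\Theta(U-\tilde U)\lesssim\Theta_1(U)/\sqrt k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|\Delta_u\sum_tc_tU_t\|_q\le\sum_t|c_t|\delta^U(t-u)$. By Young's
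convolution inequality, the right side has $\ell^2$ norm at most $\Theta(U)|c|$ as a
function of $u$. Now use \eqref{eq:ES}.

(ii) Write $\Delta_u(U_sV_t)=(\Delta_uU_s)V_t+U_s^{(u)}\Delta_uV_t$. Since $2p=q/2$
and $U^{(u)}$ has the same law as $U$, H\"older's inequality and (i) give
\[
\Big\|\Delta_u\sum_{s,t}c_{st}U_sV_t\Big\|_{2p}\lesssim
\Theta(V)\sum_s\delta^U(s-u)\,|c_{s\cdot}|
+\Theta(U)\sum_t\delta^V(t-u)\,|c_{\cdot t}| ,
\]
where $c_{s\cdot}$ and $c_{\cdot t}$ are the rows and columns of $c$. Conclude as in
(i).

(iii) By \eqref{eq:contract}, $\delta^{\tilde U}\le\delta^U$. Revealing the remaining
noise variables one at a time gives
\[
U_t-\tilde U_t=\sum_{l>k}\E[\Delta_{t-l}U_t\mid\varepsilon_{t-l},\dots,\varepsilon_t],
\]
so $\|U_t-\tilde U_t\|_q\le\Theta_1(U)/k$. Therefore
$\delta^{U-\tilde U}(l)\le2\min\{\Theta_1(U)/k,\,\delta^U(l)\}$. Sum the first bound
over $l\le\sqrt k$ and the second over $l>\sqrt k$.
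\end{proof}

We mostly use (ii) in the following form: for a finite set $I\subset\Z$ and
$v\in\ell^1$,
\begin{equation}\label{eq:lag}
\Big\|\sum_{t\in I}\sum_{j\ge0}v_j(U_tV_{t-j}-\E U_tV_{t-j})\Big\|_{2p}
\lesssim\Theta(U)\Theta(V)\sqrt{\#I}\;|v| .
\end{equation}

\begin{lemma}\label{lem:ar}
We have $\sum_h(1+|h|)|\gamma_X(h)|<\infty$, so $f_X$ is bounded. Moreover,
$\Theta_1(e)<\infty$ and $\Theta(e_{\cdot,k}-e)\lesssim1/\sqrt k$.
\end{lemma}

\begin{proof}
For $h\ge0$, the identity $\gamma_X(h)=\sum_u\E[\proj_uX_0\,\proj_uX_h]$ gives
$|\gamma_X(h)|\le\sum_l\delta^X(l)\delta^X(l+h)$. This proves the first claim.

Wiener's theorem states that the reciprocal of a nowhere vanishing function with
absolutely summable Fourier coefficients again has such coefficients. Hence so does
$(\log f_X)'=f_X'/f_X$. In other words, the Fourier coefficients $c_j$ of $\log f_X$
satisfy $\sum_j|jc_j|<\infty$. The Kolmogorov--Szeg\H{o} formula (see
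\cite[Section 5.8]{BD} and \cite[Section 3.8]{Brillinger}) reads
\[
1+\sum_{j\ge1}a_jz^j=\exp\Big(-\sum_{j\ge1}c_jz^j\Big),\qquad|z|<1 .
\]
The norm $\sum_j(1+j)|x_j|$ is submultiplicative under convolution, so
$\sum_jj|a_j|<\infty$. By the triangle inequality, a filtered process
$U_t=\sum_{j\ge0}x_jX_{t-j}$ satisfies
\begin{equation}\label{eq:filter}
\Theta_\alpha(U)\le\Theta_\alpha(X)\sum_{j\ge0}(1+j)^\alpha|x_j|,\qquad\alpha\in\{0,1\}.
\end{equation}
Thus $\Theta_1(e)<\infty$.

Finally, let $d=a(k)-a$. In the norm $\|\cdot\|_R$, the vector $a(k)$ is at least as
close to $a$ as $(a_1,\dots,a_k)$ is. So \eqref{eq:equiv} gives
$|d|\lesssim\sum_{j>k}|a_j|\lesssim1/k$, and therefore
$|d|_1\le\sqrt k\,|d|+\sum_{j>k}|a_j|\lesssim1/\sqrt k$. Apply \eqref{eq:filter} to
$e_{t,k}-e_t=\sum_jd_jX_{t-j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

Write $K=K_n$, $k^*=k_n^*$ and $\ell_k=NL_n(k)$. Since $\ell_k\ge\ell_{k^*}$, we have
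\begin{equation}\label{eq:ell}
\ell_k\ge\sigma^2\max\{k,k^*\},\qquad1\le k\le K .
\end{equation}
The normalized score and the normalized sample covariance matrix are
\[
Z_k=N^{-1/2}R(k)^{-1/2}\sum_{t\in T}e_{t,k}Y_t,\qquad
H_k=R(k)^{-1/2}\hat R(k)R(k)^{-1/2}.
\]

\begin{lemma}\label{lem:key}
If $k\le K$ and $k^2\le N$, then $\big\||Z_k|^2-k\sigma^2\big\|_p\lesssim\sqrt k$.
\end{lemma}

One event will serve for both theorems. For use in Theorem~\ref{thm:select}, it also
controls
\[
\bar\sigma^2=\frac1N\sum_{t\in T}e_t^2,\qquad
W_k=\sum_{t\in T}\big(e_{t,k}^2-e_t^2-\E[e_{t,k}^2-e_t^2]\big).
\]

\begin{lemma}\label{lem:event}
For $0<\eta\le1/2$, let $\Omega_\eta$ be the event that $K/N\le\eta$,
$|\bar\sigma^2-\sigma^2|\le\eta$, and
\[
\|H_k-\mathrm{Id}\|\le\eta,\qquad\big||Z_k|^2-k\sigma^2\big|\le\eta\ell_k,\qquad
|W_k|\le\eta\ell_k\qquad\text{for all }k\le K .
\]
Then $\P(\Omega_\eta^c)\lesssim\pi_n(\eta)$.
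\end{lemma}

\begin{proof}
We may assume $K^2\le\eta^2N$, since otherwise $\pi_n(\eta)\ge1$. Then $K/N\le\eta$,
and Lemma~\ref{lem:key} applies to all $k\le K$.

By \eqref{eq:lag}, the variable $\bar\sigma^2-\sigma^2$ and each entry of
$\hat R(K)-R(K)$ have $L^{2p}$ norm $O(N^{-1/2})$. Each $\hat R(k)-R(k)$ is a
submatrix of $\hat R(K)-R(K)$. Hence
$\max_k\|H_k-\mathrm{Id}\|\lesssim|\hat R(K)-R(K)|$, which has $L^{2p}$ norm
$O(K/\sqrt N)$ by \eqref{eq:coord}. By Markov's inequality, the conditions on
$\bar\sigma^2$ and the $H_k$ fail with probability $O(\eta^{-2p}(K^2/N)^p)$.

With $d=a(k)-a$ we have $e_{t,k}^2-e_t^2=(e_{t,k}+e_t)\sum_jd_jX_{t-j}$. So
\eqref{eq:lag}, Lemma~\ref{lem:ar} and \eqref{eq:equiv} give
$\|W_k\|_p\lesssim\sqrt N|d|\lesssim\sqrt{\ell_k}$. By Lemma~\ref{lem:key}, the same
bound holds for $|Z_k|^2-k\sigma^2$. By Markov's inequality, \eqref{eq:ell} and
$p>2$, the remaining conditions fail with probability at most a constant times
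\[
\eta^{-p}\sum_{k\le K}\ell_k^{-p/2}
\lesssim\eta^{-p}\sum_{k\ge1}\max\{k,k^*\}^{-p/2}
\lesssim\eta^{-p}(k^*)^{1-p/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work on $\Omega_\eta$ with $\eta\le1/2$. The eigenvalues of $H_k$ lie in
$[1-\eta,1+\eta]$, so $\|H_k^{-m}-\mathrm{Id}\|\le6\eta$ for $m=1,2$. Also
$|Z_k|^2\le\frac32\ell_k$. Therefore
\begin{equation}\label{eq:form}
\big|Z_k^\top H_k^{-m}Z_k-k\sigma^2\big|\le10\eta\ell_k,\qquad m=1,2,\quad k\le K .
\end{equation}
Inserting $X_t=e_{t,k}-a(k)^\top Y_t$ in the definition of $\hat a(k)$ gives
$\sqrt N R(k)^{1/2}(\hat a(k)-a(k))=-H_k^{-1}Z_k$. By \eqref{eq:Q},
\begin{equation}\label{eq:QL}
|Q_n(k)-L_n(k)|=N^{-1}\big|Z_k^\top H_k^{-2}Z_k-k\sigma^2\big|\le10\eta L_n(k),
\qquad k\le K .
\end{equation}
Replacing $\eta$ by $\eta/10$ and using Lemma~\ref{lem:event} proves \eqref{eq:main}.

For the second assertion take $\eta=\min\{b,1\}(k^*)^{-\delta}$. By \ref{G3}, there
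is a constant $C'$ with $K^2/N\le C'K^{-\kappa}\le C'(k^*)^{-\kappa}$. Hence
\begin{equation}\label{eq:rate}
\pi_n(\eta)\le C\big((k^*)^{1-p/2+\delta p}+(k^*)^{(2\delta-\kappa)p}\big)
\le2C(k^*)^{-\gamma},
\end{equation}
where $C$ depends on $b$ but not on $n$ or $\delta$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:select} and Corollary \ref{cor:aic}}
\label{sec:pfselect}

\begin{proof}[Proof of Theorem \ref{thm:select}]
Work on $\Omega_\eta\cap\{r_n\le\eta\}$ with $\eta\le1/2$. The normal equations and
the definition of $W_k$ give
\[
N\hat\sigma_k^2=\sum_{t\in T}e_{t,k}^2-Z_k^\top H_k^{-1}Z_k,\qquad
\sum_{t\in T}e_{t,k}^2=N\bar\sigma^2+\ell_k-k\sigma^2+W_k .
\]
So $N(\hat\sigma_k^2-\bar\sigma^2)=\ell_k-2k\sigma^2+O(\eta\ell_k)$ by
\eqref{eq:form}. Using $k\sigma^2\le\ell_k$, we obtain, uniformly in $k\le K$,
\begin{align*}
&S_n^\rho(k)-(N+\rho_n(k^*))\bar\sigma^2\\
&\quad=(N+2k+\rho_n(k))(\hat\sigma_k^2-\bar\sigma^2)
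 +(2k+\rho_n(k)-\rho_n(k^*))\bar\sigma^2\\
&\quad=(1+O(\eta))\big(\ell_k-2k\sigma^2+O(\eta\ell_k)\big)
 +\big(2k+O(\eta\ell_k)\big)\big(\sigma^2+O(\eta)\big)\\
&\quad=(1+O(\eta))\,\ell_k .
\end{align*}
The subtracted term does not depend on $k$. If $\eta$ is below a suitable constant,
$S_n^\rho(\hat k_n)\le S_n^\rho(k^*)$ therefore forces
$\ell_{k^*}\le\ell_{\hat k_n}\le(1+O(\eta))\ell_{k^*}$. With \eqref{eq:QL}, this
gives $Q_n(\hat k_n)=(1+O(\eta))L_n(k^*)$. Replace $\eta$ by $c\eta$ for a small
constant $c$, and use Lemma~\ref{lem:event}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aic}]
The two criteria have the same minimizers as $ne^{2k/n}\hat\sigma_k^2$ and
$n\frac{n+k}{n-k}\hat\sigma_k^2$. These equal $S_n^\rho(k)$ with
\[
\rho_n(k)=K+n\big(e^{2k/n}-1-2k/n\big)\qquad\text{and}\qquad
\rho_n(k)=K+\frac{2k^2}{n-k},
\]
respectively. In both cases $\rho_n(k)=K+O(k^2/N)$. Let $\eta=(k^*)^{-\delta}$. If
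$K/N\le c'\eta$ for a small constant $c'$, then \eqref{eq:ell} gives
$r_n\lesssim K/N$, and so $r_n\le c\eta$. Otherwise $\pi_n(\eta)\ge(c')^{2p}$. In
either case $\P(r_n>c\eta)\lesssim\pi_n(\eta)$. Now apply Theorem~\ref{thm:select}
and \eqref{eq:rate}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}

Fix $k\le K$ with $k^2\le N$. Put $A=R(k)^{-1}$ and $\Phi(x)=x^\top Ax$, and note
that $\|A\|\lesssim1$ and $|A|\lesssim\sqrt k$. For $I\subset T$, define the random
vector
\[
G_I(U,V)=\Big(\sum_{t\in I}(U_tV_{t-j}-\E U_tV_{t-j})\Big)_{1\le j\le k}.
\]
It is bilinear in $(U,V)$. By \eqref{eq:lag} and \eqref{eq:coord}, for every
$v\in\R^k$,
\begin{align}
\|v^\top G_I(U,V)\|_{2p}&\lesssim\Theta(U)\Theta(V)\sqrt{\#I}\;|v|,\label{eq:weak}\\
\|G_I(U,V)\|_{2p}&\lesssim\Theta(U)\Theta(V)\sqrt{k\,\#I}.\label{eq:strong}
\end{align}
Since $\E\,e_{t,k}Y_t=0$, we have $N|Z_k|^2=\Phi(G_T(e_{\cdot,k},X))$. We must show
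that this is within $O(N\sqrt k)$ of $Nk\sigma^2$ in $L^p$.

\paragraph{Step I (Replace the score).}
Let $G=G_T(e,X)$, and let $\tilde G_I=G_I(\tilde e,\tilde X)$ with $\tilde e$ and
$\tilde X$ as in Lemma~\ref{lem:moment}(iii). Define a random vector $M$ by
\[
M_j=\sum_{t\in T}\big(e_t-\E[e_t\mid\F_{t-j}]\big)X_{t-j},\qquad1\le j\le k .
\]
We claim that
\begin{equation}\label{eq:close}
\|G'-G\|_{2p}\lesssim\sqrt N\qquad\text{for each }
G'\in\big\{G_T(e_{\cdot,k},X),\ \tilde G_T,\ M\big\}.
\end{equation}
For the first two vectors, this follows from bilinearity and \eqref{eq:strong},
because $\Theta(e_{\cdot,k}-e)$, $\Theta(e-\tilde e)$ and $\Theta(X-\tilde X)$ are
$O(1/\sqrt k)$ by Lemmas~\ref{lem:moment} and \ref{lem:ar}. For the third, fix $j$
and put $U_t=\E[e_t\mid\F_{t-j}]$. Then $\E U_tX_{t-j}=\E e_tX_{t-j}=0$, and
$\Theta(U)\le\sum_{l\ge j}\delta^e(l)\lesssim1/j$ by \eqref{eq:contract}. By
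\eqref{eq:lag}, the $j$th coordinate of $G-M$ has $L^{2p}$ norm $O(\sqrt N/j)$. Now
\eqref{eq:coord} gives \eqref{eq:close}.

Since $\|G\|_{2p}\lesssim\sqrt{Nk}$ by \eqref{eq:strong}, each of the three vectors
satisfies
\[
\|\Phi(G')-\Phi(G)\|_p\le\|A\|\,\|G'-G\|_{2p}\,\|G'+G\|_{2p}\lesssim N\sqrt k .
\]
The expectations then also agree up to $O(N\sqrt k)$. It remains to prove
\begin{equation}\label{eq:goal}
\|\Phi(\tilde G_T)-\E\Phi(\tilde G_T)\|_p\lesssim N\sqrt k
\qquad\text{and}\qquad
|\E\Phi(M)-Nk\sigma^2|\lesssim N\sqrt k .
\end{equation}

\paragraph{Step II (Bound the fluctuations).}
The summand of $\tilde G_T$ at time $t$ is a function of
$\varepsilon_{t-2k},\dots,\varepsilon_t$. Partition $\Z$ into blocks of $k$
consecutive integers. Then $\tilde G_T$ depends on only $O(N/k)$ blocks. Fix such a
block $B$, and let $\Delta_B$ be the change caused by replacing $\varepsilon_u$ with
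$\varepsilon_u'$ for all $u\in B$. Put
\[
I=\{t\in T:\operatorname{dist}(t,B)\le4k\},\qquad J=T\setminus I,\qquad
D=\Delta_B\tilde G_I .
\]
Only summands with $[t-2k,t]\cap B\ne\emptyset$ contribute to $D$. So $D$ involves
only noise variables whose index is within distance $2k$ of $B$, while $\tilde G_J$
involves none of these. Hence $D$ and $\tilde G_J$ are independent, and
\[
\Delta_B\Phi(\tilde G_T)=\Delta_B\Phi(\tilde G_I)+2(AD)^\top\tilde G_J .
\]
Since $\#I\le9k$, \eqref{eq:strong} gives $\|\tilde G_I\|_{2p}\lesssim k$, and so
$\|D\|_p\lesssim k$. For the last term, condition on $D$ and apply \eqref{eq:weak}
with $v=AD$. This yields
\[
\|\Delta_B\Phi(\tilde G_T)\|_p\lesssim\|\tilde G_I\|_{2p}^2+\sqrt N\,\|D\|_p
\lesssim k^2+k\sqrt N\lesssim k\sqrt N .
\]
Now apply \eqref{eq:ES} to the i.i.d.\ sequence of blocks
$(\varepsilon_u)_{u\in B}$. It gives the bound
$\sqrt{N/k}\cdot k\sqrt N=N\sqrt k$, which is the first half of \eqref{eq:goal}.

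\paragraph{Step III (Compute the mean).}
Let $Y_{t,u}=(X_{t-j}\mathbf 1_{\{t-j<u\}})_{1\le j\le k}$. This vector is
$\F_{u-1}$-measurable. Since $e_t-\E[e_t\mid\F_{t-j}]=\sum_{u>t-j}\proj_ue_t$, we
have
\[
M=\sum_{u\in\Z}\ \sum_{t\in T}(\proj_ue_t)\,Y_{t,u}.
\]
The inner sums are martingale differences in $u$, and only finitely many are nonzero.
Also $\proj_ue_t=0$ for $u>t$. By orthogonality,
\begin{equation}\label{eq:mean}
\E\Phi(M)=\sum_{s,t\in T}\ \sum_{u\le\min\{s,t\}}
\E\big[\proj_ue_s\,\proj_ue_t\;Y_{s,u}^\top AY_{t,u}\big].
\end{equation}
We compare
\[
Y_{s,u}^\top AY_{t,u}=\sum_{s-u<i\le k}\ \sum_{t-u<j\le k}A_{ij}X_{s-i}X_{t-j}
\qquad\text{with}\qquad\tau_{st}=\E\,Y_s^\top AY_t .
\]
By Lemma~\ref{lem:moment}(ii), the double sum is within $O(|A|)=O(\sqrt k)$ of its
mean in $L^2$. That mean is obtained from $\tau_{st}$ by dropping at most $s-u$ rows
and $t-u$ columns of $A$. Each row or column contributes at most
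$\|A\|\sum_h|\gamma_X(h)|\lesssim1$. Hence
\[
\|Y_{s,u}^\top AY_{t,u}-\tau_{st}\|_2\lesssim\sqrt k+(s-u)+(t-u)
\le\sqrt k\,(1+s-u)(1+t-u).
\]
We have $\|\proj_ue_t\|_4\le\delta^e(t-u)$. By H\"older's inequality, replacing
$Y_{s,u}^\top AY_{t,u}$ by $\tau_{st}$ in \eqref{eq:mean} therefore causes an error
of at most a constant times
\[
\sqrt k\sum_{s\in T}\ \sum_{u\le s}(1+s-u)\,\delta^e(s-u)
\sum_{t\ge u}(1+t-u)\,\delta^e(t-u)=N\sqrt k\,\Theta_1(e)^2 .
\]
After the replacement, the right side of \eqref{eq:mean} equals
\[
\sum_{s,t\in T}\tau_{st}\sum_u\E[\proj_ue_s\,\proj_ue_t]
=\sum_{s,t\in T}\tau_{st}\,\E[e_se_t]
=\sigma^2\sum_{t\in T}\operatorname{tr}\big(AR(k)\big)=Nk\sigma^2 ,
\]
because the $e_t$ are uncorrelated. This proves the second half of \eqref{eq:goal},
and with it Lemma~\ref{lem:key}.\qed

\end{document}
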